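\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\title[Random vectors which generate a lattice]{On the number of random vectors needed to generate a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{abstract}
We estimate the probability that $n+u$ random vectors generate a lattice $\La\subset\R^n$, with an error which depends neither on $n$ nor on $\La$. For example, $n+1$ vectors chosen uniformly from $\La\cap[0,B)^n$ generate $\La$ with probability close to $(\zeta(2)\cdots\zeta(n+1))^{-1}$ once $B$ exceeds the covering radius by a large constant multiple of $n\sqrt{\log 2n}$. This proves a conjecture of Fontein and Wocjan. The same holds for discrete Gaussian vectors whose width is at least a large constant multiple of the smoothing parameter. In both cases fewer than $n+2.12$ vectors are needed on average, and we find the approximate distribution of the quotient of $\La$ by the subgroup which the vectors generate.
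\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\La$ be a lattice in $\R^n$, that is, a discrete subgroup of rank $n$. Vectors $v_1,\ldots,v_m\in\La$ generate $\La$ if every element of $\La$ is an integral linear combination of them. Many algorithms have access to a lattice only through random samples, and this raises the following question: how many samples does it take to generate $\La$, and how widely must they be spread? A useful answer has to be uniform, since the dimension is large and the lattice is unknown.

Write $\nu(\La)$ for the covering radius of $\La$ and $\lambda_1(\La)$ for the length of a shortest non-zero vector. In connection with quantum algorithms for number fields, Fontein and Wocjan \cite{FW} proved that $2n+1$ vectors generate $\La$ with probability at least $0.092$. Here $n$ of the vectors are uniform in $\La\cap[0,B)^n$, with $B\geq 8n^{n/2}\nu(\La)$, and the other $n+1$ come from a larger cube. They conjectured that $n+1$ vectors from a single cube succeed with probability close to $\prod_{k=2}^{n+1}\zeta(k)^{-1}$, provided that $B$ exceeds a suitable rational function of $\det\La$ and $\lambda_1(\La)$, which may depend on $n$ \cite[Conjecture 1.2]{FW}.

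We prove this conjecture with a much smaller cube, and we prove its analogue for Gaussian samples. The statements below are instances of our results. In them $C$ is an absolute constant, and $\eta(\La)\leq 3\nu(\La)$ is the smoothing parameter (see Definition~\ref{gauss}).

\begin{itemize}
\item If $B\geq Cn\sqrt{\log 2n}\,\eta(\La)$, then $n+1$ uniform vectors in $\La\cap[0,B)^n$ generate $\La$ with probability at least $0.43$.
\item If $s\geq C\eta(\La)$, then $n+1$ discrete Gaussian vectors of width $s$ generate $\La$ with probability at least $0.43$.
\item In either case $n+u$ vectors fail to generate $\La$ with probability at most $C(2/3)^u$, and the expected number of vectors needed is less than $n+2.12$.
\end{itemize}

\begin{definition}\label{gauss}
For $s>0$ let $\rho_s(x)=e^{-\pi|x|^2/s^2}$, and let $\rho_s(X)=\sum_{x\in X}\rho_s(x)$ for a countable set $X$. The \emph{discrete Gaussian measure} of width $s$ on $\La$ is given by $D_{\La,s}(X)=\rho_s(X)/\rho_s(\La)$. The \emph{smoothing parameter} $\eta(\La)$ is the smallest $s$ such that $\rho_{1/s}(\La^*)\leq 3/2$, where $\La^*$ is the dual lattice.
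\end{definition}

Thus $\eta$ is the parameter $\eta_{1/2}$ of Micciancio and Regev \cite{MR}. We treat the two kinds of samples together by means of the following notion.

\begin{definition}\label{smooth}
Let $K\geq 2$. A probability measure $\mu$ on $\La$ is \emph{$K$-smooth} if there are $s\geq K\eta(\La)$ and a probability measure $\omega$ on $\La$ with $\int|x|\,d\omega\leq (nK)^3s$ such that
\[
\mu(x)\leq (1+1/K)\,(\omega*D_{\La,s})(x)\qquad\text{for all }x\in\La.
\]
\end{definition}

Taking for $\omega$ the point mass at $0$, we see that $D_{\La,s}$ is $K$-smooth when $s\geq K\eta(\La)$. In Theorem~\ref{main} we show that, for $u\geq1$ and independent vectors with a $K$-smooth distribution,
\begin{equation}\label{intro}
\PP(v_1,\ldots,v_{n+u}\text{ generate }\La)=\prod_{k=u+1}^{n+u}\zeta(k)^{-1}+O\left(\frac1{\log K}\right),
\end{equation}
with an absolute implied constant.

Vectors generate $\La$ if and only if they span $\La/p\La$ for every prime $p$, and the main term in (\ref{intro}) is the product of the corresponding local probabilities. The difficulty is that the samples are only known to be equidistributed modulo boundedly many primes, whereas the determinant of $n$ of them may be arbitrarily large compared with $\det\La$. Theorem~\ref{large} says that all the remaining primes together matter very little.

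Section~\ref{sub} contains two inequalities for the Gaussian measure of a sublattice, which serve as substitutes for independence of coordinates. One of them relies on the weak polynomial Freiman--Ruzsa theorem over $\Z$ \cite{GGMT}. In Section~\ref{prob} we state Theorems~\ref{main} and \ref{large}, compare them with earlier results, and deduce the first from the second. Theorem~\ref{large} is proved in Section~\ref{proof}. In Section~\ref{cubes} we check that the uniform measure on a cube is smooth and obtain the conjecture of Fontein and Wocjan (Corollary~\ref{conj}).

\section{Preliminary results}

\emph{The letter $C$ stands for a positive absolute constant, which may change from one occurrence to the next. We always assume that $K$ is larger than a suitable absolute constant.}

The dual and the determinant of a discrete subgroup of $\R^n$ are taken inside its real span. The facts in the first lemma are standard (see \cite{B93,B95}).

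\begin{lemma}\label{basic}
Let $\La$ be a lattice in $\R^n$, let $s>0$ and let $x\in\R^n$.
\begin{enumerate}[\rm (1)]
\item $\rho_s(\La+x)=s^n(\det\La)^{-1}\sum_{y\in\La^*}\rho_{1/s}(y)e^{2\pi i\langle x,y\rangle}$.
\item $\rho_s(x)\rho_s(\La)\leq\rho_s(\La+x)\leq\rho_s(\La)$.
\item For a unit vector $e$ and $w>0$ we have
\[
\rho_s(\{y\in\La+x:|\langle y,e\rangle|>w\})\leq 2e^{-\pi w^2/s^2}\rho_s(\La).
\]
In particular, $\int|y|^2\,dD_{\La,s}\leq ns^2$.
\item If a subspace $W$ is spanned by vectors of $\La$ and $\La'$ is the orthogonal projection of $\La$ to $W^\perp$, then $\rho_s(\La)\leq\rho_s(\La\cap W)\rho_s(\La')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the Poisson summation formula, and it gives the upper bound in (2). The lower bound follows from $\rho_s(x+y)+\rho_s(x-y)\geq2\rho_s(x)\rho_s(y)$. Next,
\[
\sum_{y\in\La+x}\rho_s(y)e^{2\pi w\langle y,e\rangle/s^2}=e^{\pi w^2/s^2}\rho_s(\La+x-we)\leq e^{\pi w^2/s^2}\rho_s(\La).
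\]
Markov's inequality for $e$ and for $-e$ gives the tail bound in (3), and integration over $w$ bounds the second moment. For (4), apply the upper bound in (2) to each fibre of the projection.
\end{proof}

For a sublattice $H$ of finite index in $\La$, part (1) gives
\begin{equation}\label{dual}
D_{\La,s}(H)=\frac{\rho_{1/s}(H^*)}{[\La:H]\,\rho_{1/s}(\La^*)}.
\end{equation}

\begin{lemma}\label{cover}
We have $\eta(\La)\leq3\nu(\La)$.
\end{lemma}

\begin{proof}
The average of $\rho_s(\La+x)$ over the Voronoi cell of the origin is $s^n/\det\La$. By Lemma~\ref{basic}(2) this average is at least $e^{-\pi\nu(\La)^2/s^2}\rho_s(\La)$. Hence $\rho_{1/s}(\La^*)\leq e^{\pi\nu(\La)^2/s^2}$ by Lemma~\ref{basic}(1), and $e^{\pi/9}<3/2$.
\end{proof}

By the distance between two distributions we always mean the total variation distance.

\begin{lemma}\label{modQ}
Let $\mu$ be $K$-smooth and let $Q\leq\sqrt K$ be a positive integer. The image of $\mu$ in $\La/Q\La$ is within distance $C/K$ of the uniform distribution.
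\end{lemma}

\begin{proof}
Let $s$ and $\omega$ be as in Definition~\ref{smooth}. Then
\[
\rho_{Q/s}(\La^*\setminus\{0\})\leq\rho_{K/s}(\La^*\setminus\{0\})^{K^2/Q^2}\leq2^{-K}.
\]
By Lemma~\ref{basic}(1) for $Q\La$, all cosets of $Q\La$ in $\La$ have the same $D_{\La,s}$-measure up to a factor $1+O(2^{-K})$. Convolution with $\omega$ preserves this property, and $\mu$ is within distance $1/K$ of $\omega*D_{\La,s}$.
\end{proof}

\section{The Gaussian measure of a sublattice}\label{sub}

The first inequality shows that a sublattice whose measure is much larger than the reciprocal of its index has a still larger measure for a narrower Gaussian.

\begin{lemma}\label{compare}
Let $t\geq1$ and $s\geq t\,\eta(\La)$. For every sublattice $H$ of finite index,
\[
D_{\La,s}(H)\leq\frac1{[\La:H]}+\frac3t\,D_{\La,s/t}(H).
\]
\end{lemma}

\begin{proof}
Let $l=\lfloor t\rfloor\geq t/2$. Comparing the term $j$ on the left with the terms $(j-1)l<i\leq jl$ on the right, we get
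\[
\sum_{j\geq1}\rho_{1/s}(jy)\leq\frac1l\sum_{i\geq1}\rho_{t/s}(iy)
\]
for any $y\neq0$. Summation over the primitive vectors $y$ of $H^*$ gives $\rho_{1/s}(H^*)\leq1+(2/t)\rho_{t/s}(H^*)$. Now apply (\ref{dual}) for the widths $s$ and $s/t$, using $\rho_{1/s}(\La^*)\geq1$ and $\rho_{t/s}(\La^*)\leq3/2$.
\end{proof}

We identify a subspace of $\La/p\La$ with its preimage in $\La$. For a vector with independent, suitably non-degenerate coordinates, the probability of lying in a subspace decreases exponentially with the codimension; this goes back to Odlyzko \cite{O}. Our second inequality is of the same kind. Its proof uses the following theorem of Gowers, Green, Manners and Tao \cite[Theorem 1.3]{GGMT}.

\begin{theorem}\label{pfr}
Let $X$ be a finite non-empty subset of $\Z^n$ with $|X+X|\leq L|X|$. There is a subset $X'\subseteq X$ with $|X'|\geq L^{-C}|X|$ whose affine span has dimension at most $C\log L$.
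\end{theorem}

\begin{proposition}\label{codim}
There is an absolute constant $c>0$ with the following property. If $s\geq2\eta(\La)$, $p$ is a prime and $V$ is a subspace of codimension $d$ in $\La/p\La$, then $D_{\La,s}(V)\leq3e^{-cd}$.
\end{proposition}

\begin{proof}
After scaling we have $s=1$ and $\rho_2(\La^*)\leq3/2$. Put $\theta=D_{\La,1}(V)$ and $\Gamma=V^*$. Then $p\Gamma\subseteq\La^*$. Formula (\ref{dual}) for the widths $1$ and $1/2$ gives
\[
\rho_1(\Gamma)\geq\theta p^d,\qquad\rho_2(\Gamma)\leq\tfrac32p^d.
\]
Define $r>0$ by $e^{-3\pi r^2/4}=\theta/3$, and let $X=\{y\in\Gamma:|y|\leq r\}$. Since
\[
\rho_1(\Gamma\setminus X)\leq e^{-3\pi r^2/4}\rho_2(\Gamma)\leq\theta p^d/2,
\]
we have $|X|\geq\theta p^d/2$. The elements of $X+X$ have length at most $2r$, so
\[
|X+X|\leq e^{\pi r^2}\rho_2(\Gamma)\leq(3/\theta)^{7/3}|X|.
\]
By Theorem~\ref{pfr}, applied in $\Gamma\cong\Z^n$, there is $X'\subseteq X$ with $|X'|\geq(\theta/3)^Cp^d$ which generates a subgroup $\Gamma'$ of rank $a\leq C\log(3/\theta)$. The subgroup $p\Gamma'$ has index $p^a$ in $\Gamma'$ and lies in $\La^*$. Lemma~\ref{basic}(2) therefore gives
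\[
|X'|\leq e^{\pi r^2}\rho_1(\Gamma')\leq e^{\pi r^2}p^a\rho_1(p\Gamma')\leq\tfrac32(3/\theta)^{4/3}p^a.
\]
Thus $p^{d-a}\leq(3/\theta)^C$. As $p\geq2$, we conclude that $d\leq C\log(3/\theta)$.
\end{proof}

From here to the end of Section~\ref{proof}, $\mu$ is a $K$-smooth measure on $\La$ and $v_1,v_2,\ldots$ are independent vectors with distribution $\mu$. We scale $\La$ so that $s=1$ in Definition~\ref{smooth}, and we put
\[
\gamma=D_{\La,2/K},\qquad\ep=12/K.
\]
By Lemma~\ref{basic}(2), every sublattice $H$ of finite index satisfies
\begin{equation}\label{dom}
\mu(H)\leq(1+1/K)D_{\La,1}(H).
\end{equation}
Lemma~\ref{compare} with $t=K/2$ and Proposition~\ref{codim} now show that, for a subspace $V$ of codimension $d$ in $\La/p\La$,
\begin{equation}\label{two}
\mu(V)\leq(1+1/K)p^{-d}+\ep\gamma(V),\qquad\gamma(V)\leq3e^{-cd}.
\end{equation}
In particular $\mu(V)\leq q_d$, where $q_d=(1+1/K)p^{-d}+3\ep e^{-cd}$. We set
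\[
\alpha_p=\sum_{d\geq1}q_d\leq C\left(\frac1p+\frac1K\right).
\]

Fix a prime $p$ and let $V_i$ be the span of $v_1,\ldots,v_i$ in $\La/p\La$. We call $i$ a \emph{failure} if $V_{i-1}$ is a proper subspace and $v_i\in V_{i-1}$, and we say that this failure occurs \emph{in} $V_{i-1}$.

\begin{lemma}\label{oneprime}
Let $u\geq0$. The probability that $v_1,\ldots,v_{n+u}$ do not span $\La/p\La$ is at most $\alpha_p^{u+1}$, and it is also at most $C(2/3)^u$. The probability that they do not span $\R^n$ is at most $(C/K)^{u+1}$.
\end{lemma}

\begin{proof}
If the vectors do not span $\La/p\La$, there are at least $u+1$ failures. Suppose that the first $u+1$ of them occur in subspaces of codimensions $d_1\geq\dots\geq d_{u+1}\geq1$. The $a$-th failure is then the index $n-d_a+a$. Conditioning at these indices in turn, we bound the probability in question by
\[
\sum_{d_1\geq\dots\geq d_{u+1}\geq1}q_{d_1}\cdots q_{d_{u+1}}.
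\]
This sum is at most $\alpha_p^{u+1}$. It is also at most $(2/3)^{u+1}\prod_d(1-3q_d/2)^{-1}$, and the product is bounded because $q_d\leq0.6$ and $\alpha_p\leq C$. Finally, vectors which do not span $\R^n$ span none of the spaces $\La/p\La$, so the last claim follows by letting $p\to\infty$.
\end{proof}

\section{The probability that $n+u$ random vectors generate a lattice}\label{prob}

For $u\geq0$ let
\[
G_u=\La/(\Z v_1+\dots+\Z v_{n+u}).
\]
Let $H_u$ be the cokernel of a Haar random $n\times(n+u)$ matrix over $\widehat\Z=\prod_p\Z_p$. The proportion of $(n+u)$-tuples which span $\mathbb F_p^n$ is $\prod_{k=u+1}^{n+u}(1-p^{-k})$ (see, for example, \cite[Section 3.1]{KMP}). Hence
\begin{equation}\label{haar}
\PP(H_u=0)=\prod_{k=u+1}^{n+u}\zeta(k)^{-1}\qquad(u\geq1).
\end{equation}

\begin{theorem}\label{main}
Let $\La$ be a lattice in $\R^n$ and let $v_1,v_2,\ldots$ be independent vectors with the same $K$-smooth distribution on $\La$. For every $u\geq1$ the following hold.
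\begin{enumerate}[\rm (a)]
\item $\PP(G_u\neq0)\leq C(2/3)^u$.
\item The distributions of the isomorphism classes of $G_u$ and $H_u$ are within distance $C/\log K$. In particular, formula {\rm(\ref{intro})} holds.
\end{enumerate}
\end{theorem}

The main step is the following bound for the contribution of large primes.

\begin{theorem}\label{large}
There is an absolute constant $M_0$ such that, under the assumptions of Theorem~\ref{main}, for all $M\geq M_0$ and $u\geq1$ we have
\[
\PP(G_u/pG_u\neq0\text{ for some prime }p>M)\leq C\,2^{-u}\left(\frac1M+\frac1{\sqrt K}\right).
\]
\end{theorem}

We postpone its proof to the next section and first describe what was known. For $\La=\Z^n$, fixed $n$ and cubes whose side tends to infinity, the limit (\ref{haar}) was obtained by Elizalde and Woods \cite{EW}, by Maze, Rosenthal and Wagner \cite{MRW}, and by Kravchenko, Mazur and Petrenko \cite{KMP}. Nguyen and Wood \cite{NW} found the limiting distribution of the cokernel, as $n\to\infty$, for a wide class of integer matrices with independent identically distributed entries. In our setting the coordinates of a sample in a basis of $\La$ need not be independent, and their sizes may differ by arbitrarily large factors.

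For Gaussian samples from a general lattice, Haviv and Regev \cite{HR} proved that polynomially many samples suffice; their bound is more than $n^2$ and grows with the width. For $\Z^n$, the results of \cite{AR,KNSW} use on the order of $n\log(ns)$ samples of width $s$, and they also control the relations among the samples. Note that Theorem~\ref{main} covers non-spherical Gaussians as well, by a linear change of variables.

\begin{lemma}\label{small}
Let $u\geq0$ and let $Q\leq\sqrt K$ be a positive integer. The distributions of $G_u/QG_u$ and $H_u/QH_u$ are within distance $C(u+\log K)/K$.
\end{lemma}

\begin{proof}
Let $r=\min(n,\lceil\log_2K\rceil)$. If $r<n$, the probability that $v_1,\ldots,v_{n-r}$ are dependent modulo a given prime is at most $\sum_{d>r}q_d\leq C/K$. So, outside an event of probability $C(\log K)/K$, these vectors are independent modulo every prime divisor of $Q$. The quotient of $\La/Q\La$ by them is then free of rank $r$ over $\Z/Q\Z$. By Lemma~\ref{modQ}, the joint distribution of the other $r+u$ vectors in this quotient is within $C(r+u)/K$ of uniform.

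Thus $G_u/QG_u$ is within $C(u+\log K)/K$ of the cokernel of a uniform $r\times(r+u)$ matrix over $\Z/Q\Z$. The same argument applies to $H_u/QH_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (a), apply Theorem~\ref{large} with $M=M_0$ and use Lemma~\ref{oneprime} for each prime $p\leq M_0$.

To prove (b), let $q$ be a prime power. The expected number of surjections $H_u\to\Z/q\Z$ is at most $q^nq^{-(n+u)}=q^{-u}$. If one surjection exists, there are at least $q/2$ of them. Therefore
\begin{equation}\label{quot}
\PP(H_u\text{ surjects onto }\Z/q\Z)\leq2q^{-u-1}.
\end{equation}
In particular, $H_u$ is almost surely finite and $\PP(H_u\neq0)\leq C2^{-u}$. In view of (a), we may assume that $u\leq\sqrt K$.

Let $M=(\log K)/6$. For a prime $p\leq M$ let $p^{a_p}$ be the least power of $p$ which exceeds $M$, and put $Q=\prod_{p\leq M}p^{a_p}$. Each factor is at most $M^2$ and there are at most $1.3M/\log M$ factors, so $Q\leq\sqrt K$. By Lemma~\ref{small} we can couple $G_u$ and $H_u$ so that $G_u/QG_u\cong H_u/QH_u$ outside an event of probability $C/\sqrt K$.

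By (\ref{quot}) and Theorem~\ref{large}, outside a further event of probability $C/M$ the group $H_u$ has no cyclic quotient of prime power order greater than $M$, and $G_u$ has no quotient of prime order greater than $M$. Then $G_u$ has no quotient $\Z/p^{a_p}\Z$ with $p\leq M$ either, since such a quotient would factor through $G_u/QG_u$. It follows that $Q$ annihilates both groups, and so $G_u\cong H_u$.
\end{proof}

\begin{corollary}\label{mean}
Let $\tau$ be the least $m$ such that $v_1,\ldots,v_m$ generate $\La$. Then
\[
\mathbb E\,\tau=n+1+\sum_{u\geq1}\Bigl(1-\prod_{k=u+1}^{n+u}\zeta(k)^{-1}\Bigr)+O\Bigl(\frac1{\log\log K}\Bigr).
\]
In particular, $\mathbb E\,\tau<n+2.12$ if $K$ exceeds an absolute constant.
\end{corollary}

\begin{proof}
We have $\mathbb E\,\tau=n+\sum_{u\geq0}\PP(G_u\neq0)$. With $M$ and $Q$ as above, Lemma~\ref{small} and Mertens' theorem give
\[
\PP(G_0=0)\leq\prod_{p\leq M}(1-1/p)+\frac{C\log K}K\leq\frac C{\log\log K}.
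\]
For $u\geq1$, the numbers $\PP(G_u\neq0)$ and $\PP(H_u\neq0)$ differ by at most $C\min(1/\log K,(2/3)^u)$. Summing over $u$ gives the formula. For the last claim, note that $1+\sum_{u\geq1}(1-\prod_{k>u}\zeta(k)^{-1})=2.118\ldots$; this is the constant found by Pomerance \cite{Pom} for finite abelian groups.
\end{proof}

The bound for $\PP(G_0=0)$ shows that $n+1$ cannot be replaced by $n$ in our results.

\section{Proof of Theorem~\ref{large}}\label{proof}

We use two known devices. The first comes from the sieve of Ekedahl \cite{E} and Poonen \cite{P}: a very large prime can cause trouble only if it divides a non-zero integer of controlled size, and there are few such primes. The second is the exchange of random vectors for more concentrated ones, due to Kahn, Koml\'os and Szemer\'edi \cite{KKS} and developed by Tao and Vu \cite{TV}. Both appear in the treatment of independent entries by Nguyen and Wood \cite{NW}. Here the exchange is made possible by (\ref{two}), and the sizes of determinants are controlled along a chain of projections of $\La$.

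Put $m=n+u$. As $K$ is large, we have $4(4\ep)^{1/4}\leq1/e$. We can therefore fix an absolute constant $C_1$ such that $n\geq C_1\log K$ implies
\begin{equation}\label{bign}
3e^{-cn/4}\leq(nK)^{-4},\qquad4^n(4\ep)^{n/4}\leq(nK)^{-8}.
\end{equation}
Define
\[
T=\begin{cases}(nK)^4&\text{if }n\geq C_1\log K,\\K&\text{otherwise.}\end{cases}
\]
In both cases
\begin{equation}\label{T}
32n/T\leq1/2,\qquad nK\leq T^2,\qquad n^3(\log T)/T\leq C/\sqrt K.
\end{equation}

Let $\La_n=\La$. Given the lattice $\La_j$ of rank $j\geq1$, choose a shortest non-zero vector $b_j\in\La_j$, set $N_j=1/|b_j|$, and let $\La_{j-1}\cong\La_j/\Z b_j$ be the orthogonal projection of $\La_j$ along $b_j$. Let $k$ be the largest $j$ with $N_j\leq T$, and let $k=0$ if there is no such $j$. We identify a subspace of $\La_j/p\La_j$ with its preimage in $\La$. This preserves the codimension, so (\ref{two}) applies to it.

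\begin{definition}
Let $V$ be a proper subspace of $\La_j/p\La_j$, of codimension $d$.
\begin{enumerate}[\rm (i)]
\item A list of vectors of $\La$ \emph{fits} $V$ if its image in $\La_j$ is linearly independent over $\R$ and its image in $\La_j/p\La_j$ spans $V$.
\item $V$ is \emph{heavy} if $\mu(V)>4p^{-d}+12/T$, and \emph{light} otherwise.
\end{enumerate}
\end{definition}

If $T=K$, then all proper subspaces are light by (\ref{two}). So whenever a heavy subspace exists, (\ref{bign}) holds and $T=(nK)^4$.

\begin{lemma}\label{count}
Let $x_1,\ldots,x_j$ be random vectors, each with distribution $\mu$ or $\gamma$. Then
\[
\sum_p\ \sum_{V\subsetneq\La_j/p\La_j}\PP(x_1,\ldots,x_j\text{ fits }V)\leq Cn\log\max(T,N_j).
\]
\end{lemma}

\begin{proof}
For each $p$ the list fits at most one $V$. If it fits one, then its image generates a subgroup of finite index in $\La_j$, and $p$ divides this index. Minkowski's theorem gives $\det\La_j\geq(\sqrt j\,N_j)^{-j}$, so by Hadamard's inequality the index is at most $\prod_i(\sqrt j\,N_j|x_i|)$. The number of its prime divisors is thus at most $\sum_i\log_2(1+\sqrt n\,N_j|x_i|)$. By Definition~\ref{smooth} and Lemma~\ref{basic}(3) we have $\mathbb E|x_i|\leq3(nK)^3$. Now apply Jensen's inequality and (\ref{T}).
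\end{proof}

\begin{lemma}\label{level}
Let $j>k$ and let $V$ be a hyperplane in $\La_j/p\La_j$ which does not contain $b_j$. Then $\mu(V)\leq6(1/p+1/N_j)$.
\end{lemma}

\begin{proof}
Regard $V$ as a sublattice of $\La$. Its image in $\La_i$ meets $\R b_i$ in $\Z b_i$ for $i>j$, and in $p\Z b_j$ for $i=j$. Since $\rho_1(\Z b)\leq1+1/|b|$, repeated use of Lemma~\ref{basic}(4) gives
\[
\rho_1(V)\leq(1+N_j/p)\,\rho_1(\La_{j-1})\prod_{i>j}(1+N_i).
\]
We have $\La_{j-1}^*\subseteq\La^*$, so Lemma~\ref{basic}(1) yields
\[
\rho_1(\La_{j-1})\leq\frac{3/2}{\det\La_{j-1}},\qquad\rho_1(\La)\geq\frac1{\det\La}=\frac{N_j\cdots N_n}{\det\La_{j-1}}.
\]
Hence $D_{\La,1}(V)\leq\frac32(1+1/T)^n(1/p+1/N_j)$. As $(1+1/T)^n\leq2$, the lemma follows from (\ref{dom}).
\end{proof}

Let $h=\lceil n/4\rceil$, and let $w_1,\ldots,w_h$ be vectors with distribution $\gamma$, independent of each other and of the $v_i$.

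\begin{lemma}\label{swap}
Let $j\geq n/2$, let $V$ be a heavy subspace of $\La_j/p\La_j$ and let $r\leq j$. If $r<h$, then no list of length $r$ fits $V$. If $r\geq h$, then
\[
\PP(v_1,\ldots,v_r\text{ fits }V)\leq\frac1{2^nT^2}\,\PP(w_1,\ldots,w_h,v_{h+1},\ldots,v_r\text{ fits }V).
\]
\end{lemma}

\begin{proof}
Since $V$ is heavy, (\ref{two}) gives $\mu(V)\leq2\ep\gamma(V)$, and so $\gamma(V)\geq2/T$. By (\ref{two}) and (\ref{bign}), a subspace of codimension at least $n/4$ has $\gamma$-measure at most $1/T$. Hence $\dim V>j-n/4\geq n/4$, which proves the first claim.

Fewer than $h$ vectors span a subspace of codimension more than $n/4$, whose $\gamma$-measure is at most $\gamma(V)/2$. Let $\mathcal E$ be the event that the images of $w_1,\ldots,w_h$ in $\La_j/p\La_j$ are linearly independent and lie in $V$. Exposing these vectors one at a time, we get $\PP(\mathcal E)\geq(\gamma(V)/2)^h$.

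Suppose that $\mathcal E$ occurs and that $v_1,\ldots,v_r$ fits $V$. Extend $w_1,\ldots,w_h$ to a basis of $V$ by adding some of $v_1,\ldots,v_r$. The image of the resulting list in $\La_j$ is independent modulo $p$, hence independent over $\R$. We can add further vectors $v_i$, keeping it independent over $\R$, until it has length $r$. The final list fits $V$, and the $h$ unused vectors $v_i$ lie in $V$. There are at most $2^n$ choices for the unused indices. By independence and symmetry,
\[
\PP(\mathcal E)\,\PP(v_1,\ldots,v_r\text{ fits }V)\leq2^n\mu(V)^h\,\PP(w_1,\ldots,w_h,v_{h+1},\ldots,v_r\text{ fits }V).
\]
Finally, $2^n\mu(V)^h/\PP(\mathcal E)\leq2^n(4\ep)^h\leq2^{-n}T^{-2}$ by (\ref{bign}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Call $p$ \emph{bad} if $v_1,\ldots,v_m$ do not span $\La/p\La$. We divide the bad primes $p>M$ into four classes.

\medskip\noindent
\textbf{Case I. $M<p\leq K$.} In this range $\alpha_p\leq C/p$, and we choose $M_0$ so large that $\alpha_p\leq1/2$. By Lemma~\ref{oneprime}, the probability that one of these primes is bad is at most $\sum_p\alpha_p^{u+1}\leq C2^{-u}/M$.

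\medskip\noindent
\textbf{Case II. $K<p\leq T$.} A bad prime has at least $u+1\geq2$ failures. As in Lemma~\ref{oneprime}, the probability that the first two failures exist and both occur in light subspaces is at most
\[
\Bigl(\sum_{d=1}^n(4p^{-d}+12/T)\Bigr)^2\leq(8/p+12n/T)^2.
\]
The second failure has index at most $n+1$. So if one of the first two failures occurs in a heavy subspace, then a sublist of $v_1,\ldots,v_n$ is a basis of that subspace, and therefore fits it. For a fixed prime, a list fits at most one subspace. Summing Lemma~\ref{swap}, with $j=n$, over the heavy subspaces and the $2^n$ sublists, we see that this has probability at most $T^{-2}$.

Conditionally on the vectors up to the second failure, the probability of $u-1$ further failures is at most $\alpha_p^{u-1}\leq2^{1-u}$, again by the argument of Lemma~\ref{oneprime}. The primes in this class thus contribute at most
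\[
2^{1-u}\sum_{K<p\leq T}\bigl((8/p+12n/T)^2+T^{-2}\bigr)\leq C2^{-u}/\sqrt K.
\]

\medskip
In the remaining cases we discard the event that $v_1,\ldots,v_m$ do not span $\R^n$; by Lemma~\ref{oneprime} its probability is at most $C2^{-u}/K$. If the span of these vectors in $\La_j/p\La_j$ is a proper subspace $V$, then some sublist of length $j$ fits $V$. Indeed, we choose among them a basis of $V$ and extend it to a basis of the real span of $\La_j$. The other $m-j$ vectors lie in $V$. So the probability that the span equals a given $V$ is at most
\begin{equation}\label{span}
\binom mj\,\mu(V)^{m-j}\,\PP(v_1,\ldots,v_j\text{ fits }V).
\end{equation}
We will use the bounds $\binom mj\leq(j+1)^{m-j}$ and $\binom mj\leq2^m$, together with $m-j\geq u\geq1$.

\medskip\noindent
\textbf{Case III. $p>T$ and the vectors do not span $\La_k/p\La_k$.} Let $V$ be their span in this space. If $V$ is light, then $\mu(V)\leq16/T$. By Lemma~\ref{count} and (\ref{T}), the sum of (\ref{span}) over all $p>T$ and all light $V$ is at most
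\[
(32n/T)^{m-k}\,Cn\log T\leq C2^{-u}/\sqrt K.
\]
If $V$ is heavy, we use $\mu(V)\leq2/T+\ep\leq2\ep$, which gives
\[
\binom mk\mu(V)^{m-k}\leq2^n(4\ep)^{n-k}\,2^{-u}.
\]
When $k<n/2$, the right side is at most $2^{-u}T^{-2}$ by (\ref{bign}), and we apply Lemma~\ref{count} directly. When $k\geq n/2$, we first apply Lemma~\ref{swap} with $r=j=k$ and then Lemma~\ref{count}. Either way, the sum of (\ref{span}) over all $p>T$ and all heavy $V$ is at most $2^{-u}T^{-2}\,Cn\log T\leq C2^{-u}/\sqrt K$.

\medskip\noindent
\textbf{Case IV. $p>T$ and the vectors span $\La_k/p\La_k$.} Since $p$ is bad, there is $j>k$ such that the vectors span $\La_{j-1}/p\La_{j-1}$ but not $\La_j/p\La_j$. Their span $V$ in the latter space is a hyperplane which does not contain $b_j$, so Lemma~\ref{level} applies. Fix $j$, and recall that $N_j>T$.

Suppose first that $T<p\leq N_j$, so that $\mu(V)\leq12/p$. Some $j-1$ of the vectors form a basis of $V$, and the others lie in $V$. Conditioning on the former, we bound the contribution of these primes by
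\[
\sum_{p>T}\binom m{j-1}(12/p)^{m-j+1}\leq\sum_{p>T}(12n/p)^{u+1}\leq C2^{-u}n^2/T.
\]
If $p>N_j$, then $\mu(V)\leq12/N_j$. By (\ref{span}) and Lemma~\ref{count}, these primes contribute at most
\[
(24n/N_j)^{m-j}\,Cn\log N_j\leq C2^{-u}n^2(\log T)/T.
\]
Summing over $j$ and using (\ref{T}), we get at most $C2^{-u}/\sqrt K$.

\medskip
The four estimates together prove the theorem.
\end{proof}

\section{Uniformly distributed vectors in a cube}\label{cubes}

We no longer normalize the lattice. To apply Theorem~\ref{main} to a cube, we compare it with a slightly larger cube convolved with a Gaussian.

\begin{proposition}\label{cube}
Let $X=z+[0,B)^n$, where $|z|\leq nB$ and
\[
B\geq32K^2n\sqrt{\log(8nK)}\,\eta(\La).
\]
Then the uniform probability measure on $\La\cap X$ is $K$-smooth.
\end{proposition}

\begin{proof}
Put $w=B/(32nK)$, $s=w/\sqrt{\log(8nK)}$ and $I=[-w,w]^n$. Then $s\geq K\eta(\La)$. By Lemma~\ref{basic}(3), for every $x\in\R^n$ we have
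\begin{equation}\label{tail}
\rho_s((\La+x)\setminus I)\leq2ne^{-\pi w^2/s^2}\rho_s(\La)\leq\frac{\rho_s(\La)}{4K}.
\end{equation}
On the other hand, $\rho_s(\La+x)\geq\rho_s(\La)/3$ by Lemma~\ref{basic}(1). So every coset of $\La$ meets $I$, and $I$ contains a measurable fundamental domain for $\La$. Comparing volumes, we obtain
\[
|\La\cap X|\geq\frac{(B-2w)^n}{\det\La},\qquad|\La\cap(X+I)|\leq\frac{(B+4w)^n}{\det\La}.
\]
Let $\mu$ and $\omega$ be the uniform probability measures on these two sets. For $x\in\La\cap X$, inequality (\ref{tail}) gives
\[
(\omega*D_{\La,s})(x)\geq\frac{D_{\La,s}(\La\cap I)}{|\La\cap(X+I)|}\geq\Bigl(1-\frac1{4K}\Bigr)\Bigl(\frac{B-2w}{B+4w}\Bigr)^n\mu(x)\geq\Bigl(1-\frac7{16K}\Bigr)\mu(x).
\]
Hence $\mu\leq(1+1/K)\,\omega*D_{\La,s}$. Finally, the points of $X+I$ have length at most $3nB=96n^2K\sqrt{\log(8nK)}\,s\leq(nK)^3s$.
\end{proof}

\begin{theorem}\label{window}
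For every $\delta>0$ there is a constant $C(\delta)$ with the following property. Let $\La$ be a lattice in $\R^n$, let $u\geq1$, and suppose that
\[
B\geq C(\delta)\,n\sqrt{\log2n}\,\eta(\La).
\]
Then the probability that $n+u$ independent uniform vectors in $\La\cap[0,B)^n$ generate $\La$ differs from $\prod_{k=u+1}^{n+u}\zeta(k)^{-1}$ by at most $\delta$.
\end{theorem}

\begin{proof}
Choose $K$, depending only on $\delta$, so that the error in Theorem~\ref{main}(b) is at most $\delta$. The ratio $\log(8nK)/\log2n$ is bounded in terms of $K$, so Proposition~\ref{cube} applies if $C(\delta)$ is large enough.
\end{proof}

Since $\prod_{k\geq2}\zeta(k)^{-1}=0.4357\ldots$, all the statements listed in the introduction are now proved. It remains to put Theorem~\ref{window} in the form conjectured in \cite{FW}.

\begin{corollary}\label{conj}
Let $0<\delta<0.43$ and $n\geq1$. Define
\[
c_n=\prod_{k=2}^{n+1}\zeta(k)^{-1}-\delta,\qquad f_n(x,y)=\frac32\,C(\delta)\,n^{n/2+2}\sqrt{\log2n}\ \frac x{y^{n-1}}.
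\]
If $\La$ is a lattice in $\R^n$ and $B>f_n(\det\La,\lambda_1(\La))$, then $n+1$ independent uniform vectors in $\La\cap[0,B)^n$ generate $\La$ with probability at least $c_n$. Thus the conjecture of Fontein and Wocjan is true.
\end{corollary}

\begin{proof}
We have $\nu(\La)\leq\frac12n^{n/2+1}\det\La/\lambda_1(\La)^{n-1}$ (see \cite[Section 2.1]{FW}). The bound on the probability now follows from Lemma~\ref{cover} and Theorem~\ref{window}. The conjecture also asks that the rational function $f_n$ be bounded on each region $0<x\leq x_0$, $y_0\leq y\leq x^{1/n}$ with $y_0>0$, and this is clear.
\end{proof}

The constants in our proofs are effective, but we have not tried to make them small. For Gaussian samples, the requirement that the width be at least a constant multiple of $\eta(\La)$ cannot be dropped, as $\La=\Z$ already shows. For cubes, the factor $n\sqrt{\log2n}$ enters only through Proposition~\ref{cube}, and we do not know whether it is needed.

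\begin{question}
Does Theorem~\ref{window} remain true under the assumption $B\geq C(\delta)\,\nu(\La)$?
\end{question}

\end{document}
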